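\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Optimal rates in the limit theorem for ballistic L\'evy walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A L\'evy walk whose flight times are attracted to a $\beta$-stable law, $\beta\in(0,1)$, converges under ballistic scaling to a continuous process. We bound the speed of convergence in the Wasserstein distances of the uniform norm, throughout the domain of attraction and for every law of directions. If the remainder in Karamata's theorem varies regularly with index above $-1$, it gives the exact order of the distance. If it decays faster than a power of order $-1-\eps$, the walk and its limit can be coupled up to time $T$ with error $O(\log T/\log\log T)$. This is below the logarithmic barrier of strong approximation for sums. It is the exact order for isotropic walks in dimension at least two, and for walks with finitely many, but at least three, directions.
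\end{abstract}

\maketitle

\section{Introduction}

A L\'evy walk $W$ describes a particle in $\R^m$ which travels at unit speed and draws a new direction from a law $\lambda$ after each of the i.i.d.\ flight times $J_1,J_2,\dots$. It is a basic model of anomalous transport, see the survey \cite{ZDK}. The walk is ballistic when the tail $\bar F(x)=\pr(J_1>x)$ varies regularly with index $-\beta$, $0<\beta<1$. On the line, the limit law of $W(t)/t$ then goes back to Lamperti \cite{Lamperti}. Magdziarz, Scheffler, Straka and Zebrowski \cite[Theorem 4.11 and its first corollary]{MSSZ} proved in every dimension that $W(c\,\cdot)/c$ converges weakly, in the uniform topology, to a continuous process $L$.

Related functional limit theorems are known for general interpolated continuous time random walks \cite{ZM}, for persistent random walks \cite{CLLO} and for walks with random speed \cite{WTW}. These results are qualitative, and we are not aware of a published rate for the convergence to $L$. The closest quantitative work concerns Wasserstein rates on path space for sums and L\'evy processes attracted to a stable process \cite{HDC,GKM}.

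In this paper we study, for $1\le p<\infty$, the distance
\[
\Delta_p(c)=\inf\Big\|\sup_{0\le t\le1}\big|c^{-1}W(ct)-L(t)\big|\Big\|_{L^p},
\]
where the infimum is over all couplings. It is governed by the remainder in Karamata's theorem,
\begin{equation}\label{eq:eta}
\eta(x)=\frac{x\,\pr(J_1>x)}{\E(J_1\wedge x)}-(1-\beta),\qquad \eta^*(x)=\sup_{y\ge x}|\eta(y)|.
\end{equation}
Under the assumptions of \cite{MSSZ} alone we prove that
\[
\Delta_p(c)\le C\int_0^1\eta^*(cx)\log(e/x)\,dx .
\]
The right-hand side tends to zero, so this contains the ballistic limit theorem. For regularly varying remainders of index above $-1$ it gives the exact order $\Delta_p(c)\asymp|\eta(c)|$. For smaller remainders the rate saturates, and our main result identifies where. If $\int_1^\infty\eta^*(x)\log x\,dx<\infty$, then
\begin{equation}\label{eq:main}
\Delta_p(c)\asymp\frac{\log c}{c\,\log\log c}.
\end{equation}
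The upper bound holds for every $\lambda$. The lower bound holds if $\lambda$ has finite support with at least three points, or if $m\ge2$ and $\lambda$ is comparable to the uniform law. For such $\lambda$ no law of flight times does better.

In the strong approximation of sums \cite{KMT}, an error of order $\log n$ after $n$ steps cannot be improved \cite{Bartfai}. The same barrier applies to the jump processes from which $W$ and $L$ are built (Remark \ref{rem:barrier}). The bound \eqref{eq:main} is possible because a L\'evy walk, seen at finite resolution, does not show how many flights it has made.

Our couplings replace flights one at a time, as in Lindeberg's method. The resulting displacement is passed on to ever longer flights, by an integration by parts in the jump sizes of the kind introduced by Bismut \cite{Bismut}. To get below the logarithm, we average the velocity of this deformation over all configurations with the same coarse appearance. This is a Markovian projection in the spirit of \cite{Gyongy}. The lower bounds use Lamperti's second moment computation and a rare-run argument of Erd\H os--R\'enyi type \cite{ER}.

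Section 2 describes the model. Section 3 reduces the problem to changes of the flight law on one scale at a time. The upper bounds are proved in Section 4 and the lower bounds in Section 5, where we also list the cases left open.

\section{The model}

Let $\lambda$ be a law on $S^{m-1}$ which is not a point mass. Let $(\Lambda_i)$ and $(J_i)$ be independent i.i.d.\ sequences with $\Lambda_i\sim\lambda$ and $J_i>0$. The L\'evy walk $W$ is the continuous path with $W(0)=0$ that has velocity $\Lambda_i$ between the times $J_1+\dots+J_{i-1}$ and $J_1+\dots+J_i$.

Both $W$ and $L$ belong to the following family. Let $\mu$ be a measure on $[0,\infty)$ with $0<\int(x\wedge1)\,\mu(dx)<\infty$, and write $\bar\mu(x)=\mu((x,\infty))$. Take Poisson points $(u_i,x_i,\theta_i)$ with intensity $du\,\mu(dx)\,\lambda(d\theta)$. We call them \emph{flights}, with \emph{operational time} $u_i\ge0$, length $x_i$ and direction $\theta_i$. Put $\xi_i=(1,\theta_i)$ and
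\[
Z^\mu(u)=\sum_{u_i\le u}x_i\xi_i\in\R^{1+m}.
\]
The first coordinate of $Z^\mu$ is a subordinator $D$. We call the values of $Z^\mu$ \emph{vertices}. Filling each jump with a segment gives a curve, which is the graph of a $1$-Lipschitz function $L^\mu$.

The law of $L^\mu$ is unchanged if $\mu$ is multiplied by a constant or an atom at $0$ is removed. On $[0,1]$ it depends only on the restriction of $\bar\mu$ to $(0,1)$. If $\mu$ is a multiple of the law of $J_1/c$, then $L^\mu$ has the law of $W(c\,\cdot)/c$. The limit process of \cite{MSSZ} is the $1$-selfsimilar process
\[
L=L^\nu,\qquad \nu(dx)=\beta x^{-\beta-1}\,dx .
\]
Let $\cW_p(\mu,\mu')$ be the $L^p$-Wasserstein distance between the laws of $L^\mu$ and $L^{\mu'}$, for the uniform norm on $[0,1]$. By the Lipschitz property,
\begin{equation}\label{eq:graph}
|L^\mu(t)-L^{\mu'}(t)|\le2\operatorname{dist}\big((t,L^\mu(t)),\ \text{graph of }L^{\mu'}\big).
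\end{equation}
In particular, if $|Z^\mu-Z^{\mu'}|\le\delta$ on $[0,u]$, then $|L^\mu-L^{\mu'}|\le2\delta$ on $[0,D(u)]$.

Let $\V\subset\R^{1+m}$ be the span of the support of $\xi=(1,\Lambda_1)$, and $d=\dim\V$. The matrix $\Sigma=\E\xi\xi^{\mathsf T}$ is invertible on $\V$. Constants $C$ may depend on $p$, $\lambda$ and the law of $J_1$. A \emph{dyadic} number is an integer power of $2$.

\section{Distributional assumptions}

Throughout, $\bar F$ varies regularly with index $-\beta\in(-1,0)$. Put $M(x)=\E(J_1\wedge x)=\int_0^x\bar F$. The function $\eta$ in \eqref{eq:eta} is bounded, $\eta(0+)=\beta$, and $\eta(x)\to0$ as $x\to\infty$ by Karamata's theorem \cite[Section 1.5]{BGT}.

Let $\nu_c$ be the multiple of the law of $J_1/c$ with tail $\bar\nu_c(x)=c\bar F(cx)/((1-\beta)M(c))$. Then $\Delta_p(c)=\cW_p(\nu_c,\nu)$. Since $xM'(x)/M(x)=1-\beta+\eta(x)$, we have
\begin{equation}\label{eq:rep}
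\int_0^x\bar\nu_c=\frac{x^{1-\beta}}{1-\beta}\,e_c(x),\qquad
\bar\nu_c(x)=x^{-\beta}\Big(1+\frac{\eta(cx)}{1-\beta}\Big)e_c(x),
\end{equation}
where $e_c(x)=\exp\int_1^x\eta(cy)\,dy/y$. For $R\le1$ put
\[
q(R)=\int_{R/2}^1\eta^*(cy)\,\frac{dy}y .
\]
This function is nonincreasing, $q(0+)=\infty$, and $q(1)\to0$ as $c\to\infty$.

Let $0<R\le1$, $\eps>0$ and $a\ge1$. We say that two finite measures form an \emph{$(R,\eps,a)$-step} if they can be written as
\[
\mu=\mu_*+a_0R^{-\beta}\pi,\qquad \mu'=\mu_*+a_0R^{-\beta}\pi',\qquad 0\le a_0\le a .
\]
Here $\mu_*\ge0$ equals $\nu$ on $(4R,\infty)$, and $\pi,\pi'$ are laws with equal means on a closed interval $I\subset[0,4R]$ such that
\begin{equation}\label{eq:step}
\frac1{64|I|}\le\frac{d\pi}{dx}\le\frac{64}{|I|}\quad\text{on }I,\qquad
|I|\,\sup|\bar\pi-\bar\pi'|\le\eps R .
\end{equation}

\begin{lemma}\label{lem:chain}
Let $\gamma=(1-\beta)/2$. There is $q_0>0$ with the following property. For large $c$, let $R_0$ be the smallest dyadic $R\le 1$ with $q(R)\le q_0$. Then $\Delta_p(c)$ is at most the sum of $\cW_p(\mu,\mu')$ over a family consisting of
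\begin{enumerate}
\item[(i)] one $(R,Cq(R),C)$-step for each dyadic $R\in[R_0,1/2]$, with measures of total mass $\bar\nu_c(0)$;
\item[(ii)] four $(R_0,4x,Cx^{\gamma-1})$-steps for each dyadic $x\le1$, with measures of total mass at most $Cx^{\gamma-1}R_0^{-\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=\bar\nu_c-\bar\nu$, take $q_0\le1$, and let $R\in[R_0,1]$ be dyadic. Since $\eta^*(cR)\log2\le q(R)$, formula \eqref{eq:rep} gives
\[
x^\beta|g(x)|+x^{\beta-1}\Big|\int_0^xg\Big|\le Cq(R),\qquad R\le x\le1 .
\]
Let $g_R$ be the quadratic polynomial with $g_R(R)=g(R)$, $g_R(2R)=0$ and $\int_R^{2R}g_R=-\int_0^Rg$. On $[R,2R]$ we have $|g_R|+R|g_R'|\le Cq(R)R^{-\beta}$. Define $\nu_R$ by letting its tail be $\bar\nu_c$ on $(0,R]$, $\bar\nu+g_R$ on $[R,2R]$, and $\bar\nu$ on $[2R,\infty)$. If $q_0$ is small, $\nu_R$ is a positive measure which lies between $\nu/2$ and $2\nu$ on $(R,\infty)$. By construction,
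\begin{equation}\label{eq:mean}
\int_0^\infty(\bar\nu_R-\bar\nu)=0 .
\end{equation}
For $R\le1/2$, the measures $\nu_R$ and $\nu_{2R}$ agree outside $(R,4R]$. On this interval they have the same mass and, by \eqref{eq:mean}, the same first moment. They form the step in (i). For $R=1$ the measure $\nu_R$ is at distance zero from $\nu_c$.

It remains to join $\nu$ to $\nu_{R_0}$. Let $\mu$ be either of them. Let $\mu^{(y)}$ arise from $\mu$ by rounding each length below $y$ randomly to $0$ or $y$, without bias, and discarding the zeros. The rounding changes $Z^\mu$ by a martingale with variance at most $2y\int_{(0,y)}x\,\mu(dx)$ per unit of operational time. Hence $\cW_p(\mu,\mu^{(y)})\to0$ as $y\to0$. By \eqref{eq:mean}, the measure $\mu^{(2R_0)}$ is the same for both choices of $\mu$.

Let $y=xR_0$ with $x\le1$ dyadic. The function $tM'(t)/M(t)$ is nonnegative, and exceeds $\gamma$ outside a compact subset of $(0,\infty)$. So $M(cy)\le Cx^\gamma M(cR_0)$, and in both cases the total mass of $\mu^{(y)}$ is
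\[
y^{-1}\int_0^y\bar\mu\le Cx^{\gamma-1}R_0^{-\beta}.
\]
To pass from $\mu^{(y)}$ to $\mu^{(2y)}$, one replaces a law on $[y,2y]$, with mean $\bar y$ say, by a law on $\{0,2y\}$ with the same mean. Insert between them the uniform law $\pi$ on $I=[0,2\bar y]$. This gives two steps as in (ii) for each choice of $\mu$.
\end{proof}

\section{The Limit Theorem}

We estimate the cost of a step in two ways and then add up the costs. Couplings are always composed by gluing along their common marginal.

We use the superposition principle \cite[Theorem 8.2.1]{AGS}. Let $(P_s)$ be a weakly continuous family of laws on $\R^n$, indexed by a compact interval, which solves $\partial_sP_s+\dv(v_sP_s)=0$ in the sense of distributions for a bounded Borel field $v$. Then there is a random absolutely continuous curve with $X_s\sim P_s$ for all $s$ and $\dot X_s=v_s(X_s)$ for almost all $s$. All data may depend on a random parameter $\Theta$ in a standard Borel space, because $\Theta$ can be coded as one more real coordinate with velocity zero. This has the following consequence.
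\begin{enumerate}
\item[(P)] Given a random curve $X$ of bounded speed and a parameter $\Theta$, there is another such pair with the same law of $(X_s,\Theta)$ for each $s$, whose velocity is the function $\E[\dot X_s\mid X_s,\Theta]$ evaluated at its current state.
\end{enumerate}

The first lemma changes the law of one variable $x$ with the help of auxiliary variables $y$. Vector fields are identified with first order differential operators.

\begin{lemma}\label{lem:one}
Let $\pi,\pi'$ be laws with equal means on an interval $I$, $|I|\le4$, which satisfy \eqref{eq:step} with $R=1$. Let $U$ be the uniform law of $y=(y^1,\dots,y^N)$ on a product of boxes. For $1\le j\le N$, let $B_j$ be a smooth vector field in the variables $y^j$ alone, each component of which vanishes near the two faces perpendicular to it. Suppose that $|\dv B_j|\le C/r_j$, where $1=r_0\le r_1\le\dots\le r_N$. Put $B_0=\partial_x$, $B_{N+1}=0$ and $V_j=B_j-B_{j+1}$.

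Then there is a random curve $(\omega_s)_{0\le s\le2}$ with $\omega_0\sim\pi\otimes U$, $\omega_2\sim\pi'\otimes U$ and
\[
\dot\omega_s=\sum_{j=0}^Nv_j(s)V_j(\omega_s),\qquad |v_j(s)|\le C\eps/r_j .
\]
The law of $\omega_s$ lies between $C^{-1}\pi_s\otimes U$ and $C\pi_s\otimes U$, for a law $\pi_s$ on $I$ which depends only on $\pi,\pi',s$. The constants do not depend on $N$ or on the boxes.
\end{lemma}

\begin{proof}
Write $P=\pi\otimes U$, $P'=\pi'\otimes U$ and $G=\bar\pi'-\bar\pi$. As the means agree, $G$ has a primitive $G_1$ which vanishes at both ends of $I$. We have $|G|+|G_1|\le5\eps/|I|$. The fields $B_j$ commute, so $B_0^2=\sum_{j=0}^N(B_j+B_{j+1})V_j$. For smooth $f$, integration by parts gives
\begin{equation}\label{eq:flux}
\int f\,d(P'-P)=-\int G_1B_0^2f\,dx\,dU=\sum_{j=0}^N\int H_j\,V_jf\,dx\,dU,
\end{equation}
where $H_j=\dv\big(G_1(B_j+B_{j+1})\big)$. Thus $|H_j|\le C\eps/(r_j|I|)$.

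Since $P'$ may be singular, we first move it explicitly. Let $x\mapsto x+\delta(x)$ be the nondecreasing map taking $\pi$ to $\pi'$. Then $|\delta|\le\min(64\eps,4)$. For almost every $z$, the set of $x$ such that $z$ lies between $x$ and $x+\delta(x)$ has $\pi$-measure $|G(z)|$. Let $\Phi_t$ be the flow of $B_1$. It preserves the box, and its Jacobian lies in $[C^{-1},C]$ for $|t|\le4$. For $(x,y)\sim P$ consider the curve
\begin{equation}\label{eq:explicit}
s\mapsto\big(x+(1-s)\delta(x),\ \Phi_{s\delta(x)}y\big),\qquad 0\le s\le1 .
\end{equation}
Its velocity is $-\delta(x)V_0$, and its marginals are comparable to product laws as required. It starts with law $P'$ and ends with a law $\tilde P$ satisfying $C^{-1}P\le\tilde P\le CP$. Integrating the derivative of $f$ along the curve and changing variables, we obtain
\[
\int f\,d(\tilde P-P')=\int H\,V_0f\,dx\,dU,\qquad |H|\le C|G|\le C\eps/|I| .
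\]
Add this to \eqref{eq:flux}. It follows that the laws $(1-s)P+s\tilde P$ solve the continuity equation with flux $HV_0+\sum_jH_jV_j$. Their densities with respect to $dx\,dU$ are at least $1/(C|I|)$. The superposition principle gives a curve from $P$ to $\tilde P$ with the stated velocity. Continue it by \eqref{eq:explicit} run backwards.
\end{proof}

Now fix an $(R,\eps,a)$-step. Divide lengths by $R$ and operational times by $R^\beta$. This preserves $\nu$, turns $R$ into $1$, and turns the time horizon into $T=1/R$. We work in these units until the end of the proof of Proposition \ref{prop:sublog}.

For dyadic $\varrho\ge4$ we have $\nu(dx)\ge\frac\beta4\varrho^{-\beta-1}dx$ on $(\varrho,2\varrho]$. So the flights split into the following independent Poisson families. The \emph{targets} have rate $a_0$, and their law is to be changed from $\pi$ to $\pi'$. The \emph{$\varrho$-carriers} have rate $\frac\beta4\varrho^{-\beta}$ and lengths uniform on $(\varrho,2\varrho]$. The last family consists of all other flights.

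Fix a smooth $\chi\ge0$ with compact support in $(1,2)$ and integral $1$. Fix also a smooth, compactly supported function $\Psi$ of symmetric matrices on $\V$ which equals the inverse on a neighbourhood $\mathcal O$ of $\Sigma$. A \emph{team} is a set of $n$ consecutive $\varrho$-carriers, with lengths $y_i$ and vectors $\xi_i$. For $w\in\V$ put
\[
\hat\Sigma=\frac1n\sum_i\chi(y_i/\varrho)\,\xi_i\xi_i^{\mathsf T},\qquad
B[w]=\frac1n\sum_i\chi(y_i/\varrho)\,\big\langle\xi_i,\Psi(\hat\Sigma)w\big\rangle\,\partial_{y_i}.
\]
Then $|\dv B[w]|\le C|w|/\varrho$, and $B[w]$ moves every vertex at speed at most $C|w|$. The vertices after the last member of the team move with velocity $\hat\Sigma\Psi(\hat\Sigma)w$. This equals $w$ if $\hat\Sigma\in\mathcal O$, in which case we call the team \emph{good}. By Hoeffding's inequality, a team fails to be good with probability at most $Ce^{-n/C}$.

Let $N=\lceil K\log(eT)\rceil$, where $K$ is a large constant. The \emph{$\varrho$-team after $u$} consists of the first $N$ of the $\varrho$-carriers after operational time $u$. We call it good only if, in addition, it is complete by operational time $u+8N\varrho^\beta/\beta$. It is still good outside an event of probability $Ce^{-N/C}$.

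\begin{prop}\label{prop:log}
Every $(R,\eps,a)$-step satisfies $\cW_p(\mu,\mu')\le C\eps aR\log(e/R)$.
\end{prop}

\begin{proof}
Condition on the operational times, families and directions of all flights. We replace the targets with $u_i\le T^\beta$ one after another. For the $i$-th target apply Lemma \ref{lem:one} with $r_j=2^j$, where $B_j=B[\xi_i]$ is the field of the $4r_j$-team after $u_i$. After each replacement the lengths are again conditionally independent, and the carriers are again uniform.

The field $V_j$ does not move the vertices before $u_i$. If $j<N$ and the teams involved are good, it does not move the vertices after $u_i+CN2^{j\beta}$ either, because $B_j$ and $B_{j+1}$ both give them velocity $\xi_i$. So this replacement changes $Z(u)$ by at most
\begin{equation}\label{eq:envelope}
C\eps\Big(\sum_{j<N}2^{-j}\one\{0\le u-u_i\le CN2^{j\beta}\}+\zeta_i\Big),
\end{equation}
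where
\[
\zeta_i=2^{-N}+\int_0^2\sum_{j=1}^N2^{-j}\one\{\text{team $j$ is not good at time $s$}\}\,ds .
\]
We have $\zeta_i\le3$. By the last assertion of Lemma \ref{lem:one}, the mean of $\zeta_i$, given the operational times of the targets, is at most $Ce^{-N/C}$. The number of targets is Poisson with mean at most $aT^\beta$. Hence $\E(\sum_i\zeta_i)^p\le C(aT)^pe^{-N/C}\le Ca^p$ if $K$ is large.

Let $Y$ be the largest number of these targets in one of the intervals $[lN,(l+1)N]$. Then $\E e^Y\le(T+1)e^{2aN}$, so $\|Y\|_p\le CaN$. Sum \eqref{eq:envelope} over $i$. Since $\sum_j2^{j(\beta-1)}<\infty$, we obtain a coupling with
\[
\Big\|\sup_{u\le T^\beta}|Z^\mu(u)-Z^{\mu'}(u)|\Big\|_p\le C\eps aN .
\]
Concatenate independent copies of it. Each copy of $Z^\mu$ contains a flight longer than $4T$ with probability $1-\exp(-4^{-\beta})$. The $j$-th copy matters for the time interval $[0,T]$ only if no earlier copy contains such a flight. Now use \eqref{eq:graph}, sum a geometric series, and multiply by $R$.
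\end{proof}

The factor $\log(e/R)$ is caused by rare stretches with many targets and no useful carriers. We show next that such a stretch can be imitated by a few long flights, and that the imitation is far more probable.

Put $Q=\log T$. We may take $a$ to be an integer. Let $\bar a\ge2$ be an integer which bounds both $a$ and the total mass of $\mu$ in the present units. Assume that $Q$ is large and $\bar a\le Q^{1/20}$. Let $r$ be the dyadic number in $[Q^{1/20},2Q^{1/20})$, and set
\[
h=\lfloor Q/r^4\rfloor,\qquad n_0=hr^{-\beta},\qquad b=r^{-6}.
\]
Call a flight \emph{long} if its length exceeds $r^2$, and \emph{short} otherwise.

We cut the sequence of flights into i.i.d.\ \emph{blocks}, tossing a coin at the start of each. With probability $e^{-n_0}$ the block is \emph{special} and ends with its first short flight. Otherwise it is \emph{ordinary} and ends as soon as it contains $ah$ targets or $\bar ah$ short flights.

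At the end of each block we insert into the curve an auxiliary edge $\cN\in\V$. Its coordinates in an orthonormal basis are independent, and each is a sum of $N$ independent variables uniform on $[-b,b]$. Its density $f$ satisfies
\begin{equation}\label{eq:noise}
f(w)\le e^{C|w-w'|/b}f(w')\qquad\text{if }|w|_\infty,|w'|_\infty\le bN/2 .
\end{equation}
Indeed, for $b=1$ the density of a coordinate is even, log-concave and at most $1$, and its value at $3N/4$ is at least $8^{-N}/N$. So its logarithm has bounded slope on $[-N/2,N/2]$.

The \emph{record} of a block consists of the ordered list of the lengths and directions of its long flights, and of the sum $z$ of all its other edges, including $\cN$. There is one exception. If the block is special, has at least $d$ long flights, and the last $d$ of them have lengths at most $3Q/r$, then these $d$ flights are taken off the list and added to $z$. The record does not include the coin. The unlisted edges always have total length at most $CQ/r$. Consequently:
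\begin{enumerate}
\item[(R)] Two blocks with the same starting point and the same list trace curves at Hausdorff distance at most $CQ/r$.
\end{enumerate}

Fix $\vartheta\in(1,1/\beta)$ and a large constant $K_1$. For a block whose list has $n$ entries put
\[
n'=K_1(n+n_0)\log\bar a,\qquad r(n)=\max\{1,(h/n')^\vartheta\}\le r .
\]
Suppose that the block is ordinary and $n'\le h$. Let $\varrho$ be the dyadic number in $[4r(n),8r(n))$. The \emph{inner team} consists of the first $\lceil\beta h\varrho^{-\beta}/16\rceil$ of the $\varrho$-carriers in the block. These are short flights. Let $\cF$ be the event that the block is ordinary, $n'\le h$, $|\cN|_\infty\le bN/4$, and the inner team is incomplete or not good.

\begin{lemma}\label{lem:posterior}
Suppose that the lengths of the targets in a block are independent, with arbitrary laws on $I$ depending on their rank. If $K_1$ is large enough, then $\pr(\cF\mid\text{record})\le1/r$ almost surely.
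\end{lemma}

\begin{proof}
Fix $n$ with $n'\le h$. Let $\sigma$ be the law of the length and direction of one flight, restricted to long flights. Its mass is at most $1/2$. We compare densities of the record with respect to $\sigma^{\otimes n}\otimes dz$.

The sequence of short flights is independent of the long flights and of the way the two are interleaved. Given this sequence, the list of an ordinary block, on the event that it has $n$ entries, has law at most $\binom{\bar ah+n}n\sigma^{\otimes n}$.

For fixed $n$, failure of the inner team is an event of the short flights only. An ordinary block lasts for an operational time at least $h/2$, except with probability $Ce^{-h/C}$. The Poisson and Hoeffding bounds therefore show that the inner team fails with probability at most $C\exp(-h\,r(n)^{-\beta}/C)$. This remains true if we condition on the directions of any $d$ given terms of the sequence.

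Let $z_0$ be the sum of the short flights of an ordinary block. By Carath\'eodory's theorem for cones, $z_0=\sum_{k=1}^dt_k\xi_{i_k}$, where $t_k\ge0$ and $i_1<\dots<i_d\le\bar ah$ are indices of short flights. The first coordinate shows that $t_k\le\bar ahr^2$. Thus $j_k=\lfloor t_k/r^2\rfloor$ lies in $\{0,\dots,\bar ah\}$. For $j=(j_1,\dots,j_d)$ define
\[
f_j(z;\xi_1,\dots,\xi_d)=\inf f\Big(z-w-\sum_kx_k\xi_k\Big).
\]
The infimum is over $w\in\V$ with $|w|\le2r^2$ and over $x_k\in((j_k+1)r^2,(j_k+2)r^2]$. Let $\bar f(z)=\sum_j\int f_j\,d\lambda^{\otimes d}$. If $|z-z_0|_\infty\le bN/4$, then \eqref{eq:noise} gives
\[
f(z-z_0)\le e^{Cr^8}f_j(z;\xi_{i_1},\dots,\xi_{i_d}).
\]
Sum over the possible indices $i_k$ and values $j$, and condition on the $d$ directions in each term. The density of the record on $\cF$ is then seen to be at most
\begin{equation}\label{eq:bad}
C\binom{\bar ah+n}n(\bar ah)^d\exp\big(Cr^8-h\,r(n)^{-\beta}/C\big)\,\bar f(z).
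\end{equation}

Now consider special blocks with exactly $n+d$ long flights, the last $d$ of which have lengths in the intervals above. These lengths are at most $3Q/r$, so the list has $n$ entries. Each interval has $\sigma$-mass at least $Q^{-3}$, and the final short flight is a vector of norm at most $2r^2$. So the full density of the record is at least
\begin{equation}\label{eq:special}
\tfrac12e^{-n_0}Q^{-3d}\,\bar f(z).
\end{equation}

Put $y=h/n'\ge1$, so that $h\,r(n)^{-\beta}=n'y^{1-\beta\vartheta}$. We have $r^8+\log Q\le Cn_0$ and
\[
\log\binom{\bar ah+n}n\le(n+n_0)\log\frac{2e\bar ah}{n+n_0}\le\frac{Cn'}{K_1}\log(eK_1y).
\]
Hence the logarithm of the ratio of \eqref{eq:bad} to \eqref{eq:special} is at most
\[
n'\Big(\frac C{K_1}\log(eK_1y)-\frac{y^{1-\beta\vartheta}}C\Big),
\]
with $C$ independent of $K_1$. For large $K_1$ this is at most $-n_0\le-\log r$, for all $y\ge1$.
\end{proof}

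\begin{prop}\label{prop:sublog}
Consider an $(R,\eps,a)$-step with $Q=\log(1/R)$ large and $\bar a\le Q^{1/20}$. Then
\[
\cW_p(\mu,\mu')\le CR\Big(\eps a\log\bar a\,\frac Q{\log Q}+Q^{19/20}\Big).
\]
\end{prop}

\begin{proof}
Call an event negligible if its probability is at most $T^Ce^{-N/C}$, with $C$ independent of $K$. For large $K$ such an event contributes $O(R)$ to $\cW_p$, because the walks are bounded by $1$ on $[0,1]$.

We work with the first $\lceil T\rceil$ blocks. The first flight of a block is longer than $T$ with probability at least $T^{-\beta}/\bar a$. So these blocks cover the time interval $[0,T]$ outside a negligible event.

\emph{Step 1: counting.} Outside a negligible event, each operational interval of length $Nr^\beta$ contains the ends of at most $CN/n_0$ blocks, and these blocks contain at most $CN/\log Q$ long flights.

Indeed, a block lasts less than $h/2$ with probability at most $2e^{-n_0}$. Let $k=\lceil4N/n_0\rceil$. If $k$ consecutive blocks fit into the interval, at least half of them last less than $h/2$. This has probability at most $2^k(2e^{-n_0})^{k/2}\le e^{-N}$. Next, since $\bar ah\le Q$, it is negligible that some block lasts longer than $CN$. Finally, the number of long flights in an interval of length $CNr^\beta$ is Poisson with mean $CNr^{-\beta}$. It exceeds $N/\log Q$ with probability at most $(Cr^{-\beta}\log Q)^{N/\log Q}\le e^{-N/C}$. A union bound proves the claim.

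\emph{Step 2: the auxiliary edges.} Each of the $dN$ uniform summands of an auxiliary edge can be replaced by zero, using Lemma \ref{lem:one} with $I=[-b,b]$. We take the fields $B[w]$ of the $2^{j+1}r$-teams after the end of the block, $1\le j\le N$, where $w$ is the relevant basis vector. Argue as for \eqref{eq:envelope}, and apply Step 1 and Markov's inequality for the terms $\zeta_i$. Outside a negligible event, no vertex moves by more than $CbN\cdot N/n_0+1\le CQ/r$. This holds for $\mu$ and for $\mu'$. It therefore suffices to couple the two curves with their auxiliary edges.

\emph{Step 3: deforming one block.} Consider a block followed by independent $\mu$-blocks. We replace its targets one after another by Lemma \ref{lem:one}, conditionally on everything except the lengths of the targets and of the teams named below. Take $r_1=r(n)$, and $r_j=2^{j-1}r$ for $j\ge2$. Let $\xi$ be the vector of the current target. For $j\ge2$, let $B_j=B[\xi]$ be the field of the $4r_j$-team after the end of the block. If the block has a complete inner team, with matrix $\hat\Sigma$, let
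\[
B_1=B^{\rm in}[\xi]+B^{\rm out}\big[\xi-\hat\Sigma\Psi(\hat\Sigma)\xi\big].
\]
Here $B^{\rm in}$ belongs to the inner team, and $B^{\rm out}$ to the $4r$-team after the end of the block. Otherwise let $B_1=B^{\rm out}[\xi]$. In both cases $|\dv B_1|\le C/r_1$.

We allot the time interval $[2k-2,2k]$ to the $k$-th target, $k\le ah$, and do nothing if it does not exist. This deforms the block into a $\mu'$-block, independent of the later blocks, which again have their original law.

Consider a vertex at or after the end of the block, at operational distance $t\ge0$ from that end. The field $V_0$ does not move it if there is a good inner team. A special block has at most one target. Hence, for $k\ge2$, the speed of the vertex is at most
\begin{equation}\label{eq:speed}
C\eps\Big[\Big(\one_{\cF}+\frac1{r(n)}\Big)\one\{t\le CNr^\beta\}
+\sum_{j=2}^N\frac1{r_j}\one\{t\le CNr_j^\beta\}+\zeta\Big].
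\end{equation}
Here $\cF$ refers to the current lengths. The term $\zeta$ is $2^{-N}$ plus the indicator that $|\cN|_\infty>bN/4$ or that one of the teams after the block is not good. Thus $\E\zeta\le Ce^{-N/C}$. For $k=1$ the bound holds with $\one_{\cF}$ replaced by $1$.

\emph{Step 4: projection.} Apply (P) to the curve $X_s$ formed by $z$ and the lengths of the teams after the block. The parameter $\Theta$ consists of the list and of all other data of the later blocks, with operational times counted from the end of the present block. Given $\Theta$, each vertex considered in Step 3 is an affine function of $X_s$. Along the new curve its speed is therefore bounded by the conditional expectation of \eqref{eq:speed} given $(X_s,\Theta)$.

By Lemma \ref{lem:one}, the law of the configuration at time $s$ in Step 3 is within a constant factor, in both directions, of a law under which the block is as in Lemma \ref{lem:posterior} and is independent of the later blocks. Hence $\pr(\cF\mid X_s,\Theta)\le C/r\le C/r(n)$. Moreover,
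\[
\frac h{r(n)}=h\min\{1,(n'/h)^\vartheta\}\le C\log\bar a\,\Big(n+\frac{n_0}{\log Q}\Big).
\]
For $n\ge n_0$ this follows from $h/r(n)\le n'$. For $n<n_0$ it follows from $n_0/h=r^{-\beta}$ and $\vartheta>1$. Integrating over $s\in[0,2ah]$, we find that the vertex moves by at most
\begin{multline}\label{eq:block}
C\eps a\Big[\log\bar a\,\Big(n+\frac{n_0}{\log Q}\Big)\one\{t\le CNr^\beta\}\\
+\sum_{j=2}^N\frac h{r_j}\one\{t\le CNr_j^\beta\}\Big]+\zeta',
\end{multline}
where $\zeta'$ does not depend on the vertex and $\E\zeta'\le Ce^{-N/C}$.

At the end of the new curve we have the record of a $\mu'$-block, with the original list, independent of the later blocks. Sample a $\mu'$-block from its conditional law given this record, and put it in place of the old block. By (R), this changes the piece of curve traced by the block by at most $CQ/r$.

\emph{Step 5: summation.} Apply Step 4 to the blocks in their natural order. After each application the blocks are independent, with law given by $\mu'$ for those already treated and by $\mu$ for the others. A treated block never moves again. Until its turn, a block keeps its operational times relative to the other untreated blocks, and its number of long flights. So Step 1 for the original configuration controls the sum of \eqref{eq:block} over the earlier blocks.

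Outside a negligible event the terms $\zeta'$ add up to at most $1$. Each vertex is then moved, before the turn of its own block, by at most
\[
C\eps a\Big[\log\bar a\,\frac N{\log Q}+N\sum_{j\ge2}r_j^{\beta-1}\Big]+1
\le C\eps a\log\bar a\,\frac Q{\log Q}+1 .
\]
Add the errors $CQ/r$ from Steps 2 and 4, apply \eqref{eq:graph}, and multiply by $R$.
\end{proof}

We can now prove the quantitative limit theorem.

\begin{theorem}\label{th:upper}
Let $\bar F$ vary regularly with index $-\beta\in(-1,0)$, and let $1\le p<\infty$. For every $\lambda$ and all large $c$,
\begin{equation}\label{eq:upper1}
\Delta_p(c)\le C\int_0^1\eta^*(cx)\log(e/x)\,dx .
\end{equation}
If $\int_1^\infty\eta^*(x)\log x\,dx<\infty$, then for all large $c$,
\begin{equation}\label{eq:upper2}
\Delta_p(c)\le C\,\frac{\log c}{c\,\log\log c}.
\end{equation}
\end{theorem}

\begin{proof}
All sums below run over dyadic numbers not exceeding $1$. Apply Proposition \ref{prop:log} to the steps of Lemma \ref{lem:chain}. The steps (ii) cost at most $CR_0\log(e/R_0)\sum_xx^\gamma$. Since $q(R_0/2)>q_0$, we get
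\[
\Delta_p(c)\le C\sum_Rq(R)R\log(e/R)\le C\int_0^1\frac{\eta^*(cy)}y\sum_{R\le2y}R\log(e/R)\,dy,
\]
and \eqref{eq:upper1} follows.

Under the additional hypothesis, $\int_1^\infty\eta^*(x)\,dx/x$ is finite. This implies $R_0\asymp1/c$ and $\bar\nu_c(0)\asymp c^\beta$. We may thus take $\bar a\le C(2+cR)$ in the steps (i), and $\bar a\le C/x$ in the steps (ii). Let $\ell=(\log c)^{1/50}$. Proposition \ref{prop:sublog} applies, with $Q\sim\log c$, to the steps (i) with $cR\le\ell$ and to the steps (ii) with $x\ge1/\ell$. Their total cost is at most
\[
\frac{C\log c}{\log\log c}\Big(\sum_Rq(R)R\log(2+cR)+R_0\sum_xx^\gamma\log\frac2x\Big)
+\frac{C\ell(\log c)^{19/20}}c .
\]
The sum over $R$ is at most $Cc^{-1}\int_0^\infty\eta^*(y)\log(2+y)\,dy$. By Proposition \ref{prop:log}, the remaining steps cost at most
\[
\frac{C\log c}c\Big(\int_{\ell/2}^\infty\eta^*(y)\,dy+\ell^{-\gamma}\Big)\le\frac{C\log c}{c\log\ell}.
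\]
This proves \eqref{eq:upper2}.
\end{proof}

\begin{remark}[Operational time]\label{rem:barrier}
A coupling at equal operational times cannot give \eqref{eq:upper2}. Fix a finite $\mu$. With probability tending to one, $Z^\mu$ is constant on some subinterval of $[0,u]$ of length at least $C^{-1}\log u$. For the stable subordinator, $\pr(D(t)\le\delta t)\le e^{-kt}$ with $k\to\infty$ as $\delta\to0$. So with probability tending to one it grows by at least a constant times $\log u$ on every such subinterval. Thus $\sup_{[0,u]}|Z^\mu-Z^\nu|$ is at least of order $\log u$ under every coupling.
\end{remark}

\section{The lower bounds}

We show that both parts of Theorem \ref{th:upper} are sharp. Since $\Delta_p\ge\Delta_1$, it is enough to bound $\Delta_1$ from below.

\begin{theorem}\label{th:regular}
Suppose that $\eta$ is ultimately of one sign and that $|\eta|$ varies regularly with index $-\rho\in(-1,0]$. If $\rho=0$, suppose also that $|\eta|\asymp\eta^*$ at infinity; for $\rho>0$ this is automatic. Then $\Delta_p(c)\asymp|\eta(c)|$ as $c\to\infty$, for every $\lambda$ and $1\le p<\infty$.
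\end{theorem}

\begin{proof}
The upper bound follows from \eqref{eq:upper1} and Potter's bounds. For the lower bound let $v(t)=\E|W(t)-t\E\Lambda_1|^2$, define $v_L$ in the same way for $L$, and put $v_0=1-|\E\Lambda_1|^2>0$. Then
\begin{equation}\label{eq:var}
|v(t)-v_L(t)|\le4t^2\Delta_1(t).
\end{equation}
By independence of the directions, $v(t)/v_0$ is the expected sum of the squared times spent on the individual flights up to time $t$. We have
\begin{gather*}
\E\int_0^\infty e^{-st}(t\wedge J_1)^2\,dt=\frac2s\int_0^\infty e^{-st}\,t\bar F(t)\,dt,\\
1-\E e^{-sJ_1}=s^2\int_0^\infty e^{-st}M(t)\,dt .
\end{gather*}
Summing over the flights gives
\begin{gather*}
\int_0^\infty e^{-st}v(t)\,dt=\frac{2v_0}{s^3}\big(1-\beta+\hat\eta(s)\big),\\
\text{where}\quad\hat\eta(s)=\frac{\int_0^\infty e^{-st}M(t)\eta(t)\,dt}{\int_0^\infty e^{-st}M(t)\,dt}.
\end{gather*}
Now $v_L(t)=t^2v_L(1)$, $v(t)/t^2\to v_L(1)$ and $\hat\eta(0+)=0$. Therefore $v_L(1)=v_0(1-\beta)$, and \eqref{eq:var} yields
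\begin{equation}\label{eq:laplace}
|\hat\eta(s)|\le Cs^3\int_0^\infty e^{-st}t^2\Delta_1(t)\,dt .
\end{equation}
This inequality uses only the regular variation of $\bar F$.

Under the present hypotheses, Karamata's Abelian theorem gives $|\hat\eta(s)|\ge|\eta(1/s)|/C$ for small $s$. Take $s=k/c$ with a constant $k\ge1$, and split the integral at $t=c$. By selfsimilarity of $L$, the function $t\Delta_1(t)$ is nondecreasing. For $t>c$ we have $\Delta_1(t)\le C\eta^*(1/s)$. Hence, for large $c$,
\[
|\eta(c/k)|\le Ck\Delta_1(c)+C|\eta(c/k)|\int_k^\infty e^{-y}y^2\,dy,
\]
with $C$ independent of $k$. Choose $k$ large and use regular variation.
\end{proof}

\begin{theorem}\label{th:floor}
Assume that $\lambda$ has finite support with at least three points, or that $m\ge2$ and $\lambda$ has a density on $S^{m-1}$ bounded away from $0$ and $\infty$. Assume that $x^\beta\bar F(x)$ has a finite positive limit. Then there is $c_0>0$ such that, for all large $T$ and every coupling,
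\[
\pr\Big(\sup_{t\le T}|W(t)-L(t)|>c_0\frac{\log T}{\log\log T}\Big)\ge\frac12 .
\]
\end{theorem}

\begin{proof}
There are $\alpha\ge0$ and an affine function $\varphi$, nonnegative and not identically zero on the support of $\lambda$, with two properties. First, $\lambda\{\varphi\le y\}\le Cy^\alpha$ for $y>0$. Second, for small $y>0$ the set $\{\varphi\le y\}$ contains two sets $A_1(y),A_2(y)$, each of measure at least $y^\alpha/C$, at distance at least $\sqrt y/C$ from each other.

In the finite case the convex hull of the support has dimension at least two. Take $\alpha=0$, let $\varphi$ expose an edge, and let the $A_i$ be its endpoints. In the other case let $\varphi$ be one minus the first coordinate and $\alpha=(m-1)/2$, and use two small caps.

Let $s\ge1$ be a constant to be chosen; the constants $C$ below do not depend on it. With a large constant $C_1$, define $n$ and $H$ by
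\[
n=\Big\lfloor\frac{\beta\log T}{3(\alpha+\beta)\log\log T}\Big\rfloor,\qquad
H^{-\beta}(sH)^{-\alpha}=C_1T^{-\beta/n}.
\]
For fixed $s$ we have $H\asymp\log^3T$. A \emph{zigzag} is a run of $n$ consecutive flights of $W$ with lengths in $(H,2H]$ and directions alternately in $A_1(1/(sH))$ and $A_2(1/(sH))$. If $C_1$ is large, a given run is a zigzag with probability at least $2^nT^{-\beta}$. The first $k$ flights end after time $T$ with probability at most $kM(T)/T$, which is below $1/4$ for some $k\asymp T^\beta$. These flights contain $\lfloor k/n\rfloor$ independent runs. So $W$ has a zigzag within $[0,T]$ with probability at least $3/4-o(1)$.

Suppose that this happens and that $\sup_{[0,T]}|W-L|\le n/s$. Let $D$ be the stable subordinator underlying $L$, and put $Y(u)=\sum_{u_i\le u}x_i\varphi(\theta_i)$, the sum being over the flights of $L$. At each of the $n-1$ corners of the zigzag, the second difference of $W$ with span $H/4$ has norm at least $\sqrt{H/s}/C$. This exceeds $4n/s$ for large $T$. So $L$ is not affine there, and $D$ takes a value at distance less than $H/4$ from the corner. We obtain operational times $w_1<\dots<w_{n-1}$ with
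\begin{equation}\label{eq:pattern}
\begin{gathered}
D(w_{i+1})-D(w_i)>H/2,\qquad D(w_{n-1})\le T,\\
Y(w_{n-1})-Y(w_1)\le Cn/s .
\end{gathered}
\end{equation}
For the last inequality, note that $Y(u)$ is a linear function of the point $(D(u),L(D(u)))$. Along the zigzag, the same linear function of $(t,W(t))$ is nondecreasing and grows by at most $2n/s$.

Let $\tau_0=0$ and $\tau_{j+1}=\inf\{u:D(u)-D(\tau_j)>H/2\}$. Each interval $(w_i,w_{i+1}]$ contains one of these times. So \eqref{eq:pattern} implies that $D(\tau_j)\le T$ and $Y(\tau_{j+n-3})-Y(\tau_j)\le Cn/s$ for some $j$. By the compensation formula, $\pr(D(\tau_1)>T)\ge T^{-\beta}\E\tau_1\ge T^{-\beta}$. Hence the expected number of $j$ with $D(\tau_j)\le T$ is at most $T^\beta$. We claim that
\begin{equation}\label{eq:tilt}
\E e^{-sY(\tau_1)}\le C(sH)^{-\alpha-\beta}.
\end{equation}

To see this, multiply all lengths by $s$, which only changes the operational time scale. Then mark each flight $(x,\theta)$ with probability $1-e^{-x\varphi(\theta)}$. The left-hand side of \eqref{eq:tilt} is the probability that the flights before the first marked one have total length above $sH/2$. Marks occur at a finite positive rate that does not depend on $s$. The unmarked lengths are independent of the marks and have intensity at most $C\min(1,x^{-\alpha})\nu(dx)$. The total of those below $1$ has an exponential moment. Those above $1$ are a geometric number $G$ of i.i.d.\ variables with tail $O(y^{-\alpha-\beta})$, so their sum exceeds $y$ with probability at most $Cy^{-\alpha-\beta}\E G^{1+\alpha+\beta}$. This proves \eqref{eq:tilt}.

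By the strong Markov property and Chernoff's bound, \eqref{eq:pattern} has probability at most
\[
T^\beta e^{Cn}\big(C(sH)^{-\alpha-\beta}\big)^{n-3}\le(sH)^{3(\alpha+\beta)}(Cs^{-\beta})^n .
\]
For large fixed $s$ this tends to zero as $T\to\infty$, and the theorem follows.
\end{proof}

\begin{cor}\label{cor:exact}
Let $\lambda$ be as in Theorem \ref{th:floor} and $1\le p<\infty$. If $\int_1^\infty\eta^*(x)\log x\,dx<\infty$, then
\[
\Delta_p(c)\asymp\frac{\log c}{c\,\log\log c}\qquad\text{as }c\to\infty .
\]
For no law in the domain of attraction is $\Delta_p(c)$ of smaller order.
\end{cor}

\begin{proof}
Under the integrability condition, $x^{\beta-1}M(x)$, and hence $x^\beta\bar F(x)$, has a finite positive limit. So the first claim follows from \eqref{eq:upper2} and Theorem \ref{th:floor}.

For the second claim we may assume $\Delta_1(c)=O(c^{-1/2})$. Then $\hat\eta(s)=O(s^{1/2})$ by \eqref{eq:laplace}. The function $\psi(s)=1-\E e^{-sJ_1}$ satisfies $s\psi'(s)/\psi(s)=\beta-\hat\eta(s)$, so $s^{-\beta}\psi(s)$ has a finite positive limit at $0$. By Karamata's Tauberian theorem \cite[Corollary 8.1.7]{BGT}, $x^\beta\bar F(x)$ has one at infinity, and Theorem \ref{th:floor} applies.
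\end{proof}

\begin{remark}[Open cases]
If $\eta^*(x)\asymp1/x$, which is the best a lattice law can achieve, \eqref{eq:upper1} gives only $O(c^{-1}\log^2c)$, and we do not know the exact power of the logarithm. We also do not know whether \eqref{eq:upper2} is sharp for other direction laws, in particular for $m=1$. The regime $\beta\ge1$ is not treated here.
\end{remark}

The last example shows how sensitive the rate is to the short flights.

\begin{example}
Let $\bar F(x)=1$ for $x<1$ and $\bar F(x)=\kappa x^{-\beta}$ for $x\ge1$, where $0<\kappa\le1$. For $x\ge1$,
\[
M(x)=1+\kappa\,\frac{x^{1-\beta}-1}{1-\beta},\qquad \eta(x)=\frac{\kappa-(1-\beta)}{M(x)} .
\]
Consider the planar walk with uniform directions, or with the four lattice directions. By Theorem \ref{th:regular} and Corollary \ref{cor:exact}, the infimum over all couplings satisfies
\[
\inf\E\sup_{t\le T}|W(t)-L(t)|\asymp
\begin{cases}
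T^\beta,&\kappa\ne1-\beta,\\[2pt]
\log T/\log\log T,&\kappa=1-\beta .
\end{cases}
\]
If instead $\bar F(x)=x^{-\beta}\log x$ for large $x$, then $\eta(x)\sim1/\log x$, and the order is $T/\log T$.
\end{example}

\end{document}
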